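\documentclass[12pt,aps,prd,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\eig}{\operatorname{eig}_{\max}}
\newcommand{\cE}{c_{\rm E}}

\begin{document}

\title{Entanglement Domain of Two Atoms near a Conducting Surface: Analytic Solution at All Couplings and a Universal Bound on Its Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two harmonic atoms coupled to a massless scalar field near a conducting plane can remain entangled at late times. Hsiang and Hu mapped the region where this happens, the \textit{entanglement domain}, numerically for two values of the coupling. Here we determine it analytically for all couplings and all positions. We give the exact stability condition and show that a stable pair is entangled exactly when the ultraviolet cutoff $\Lambda$ lies below a critical value $\Lambda_c$. Our main result is an elementary formula that gives $\Lambda_c$ up to absolute constant factors. It yields the shape of the domain and the coupling at which the domain closes in free space. It also shows that strong coupling does not exclude entanglement: at any fixed coupling and large cutoff, the domain survives in a layer next to the plate, whose thickness we find. Finally, we bound the range of entanglement in the presence of conductors and passive dielectrics of arbitrary shape. For atoms of frequency $\omega$ the largest range over all couplings is asymptotically $\pi/[\sqrt2\,\omega\ln(\Lambda/\omega)]$, and this constant is sharp.
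\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the entanglement that a quantum field sustains between two atoms at rest near a boundary. The field couples the atoms to each other, and its vacuum fluctuations make the state of each atom mixed. A boundary changes both effects. Building on their treatment of atom-field-medium interactions \cite{AFD1,AFD2}, Hsiang and Hu \cite{AFD3} studied this competition for two harmonic atoms above a perfect conductor. They found a core of dynamical instability surrounded by a nearly spherical entanglement domain, which is compressed near the plate. At the larger of their two couplings they found no entanglement. These findings are numerical, and the authors point out that the behavior close to the surface may depend on the material.

The closest analytic results are for free space. For atoms of frequency $\omega$ and damping constant $\gamma$, Lin and Hu \cite{LinHu09} found the instability radius $2\gamma/\omega^2$ and, at weak coupling, an entanglement distance of order $1/[\omega\ln(\Lambda/\omega)]$. Ref.~\cite{HH15} added a direct coupling, obtained approximate critical separations, and found that the cutoff limits the damping that entanglement can tolerate. In related bath models the range is of the order of the cutoff wavelength \cite{Zell,Fleming}. With a boundary, the entanglement of one atom with the field was treated in \cite{Rong,AFD2}. Pairs of two-level atoms near a surface have been studied with perturbation theory \cite{Liu} and with weak-coupling master equations \cite{Izadyari,Chen,Zhou26}. Those methods do not reach the strongly coupled steady state.

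Our goal is to find the domain of Ref.~\cite{AFD3} analytically, with errors controlled uniformly in the coupling and the positions. We use the same model. We write its late-time covariance matrix as an integral over imaginary frequency, where the response matrix is positive and can be estimated by matrix inequalities. No expansion in the coupling is made.

\subsection{Key Findings}

We group the findings under two headings, and write $L=\ln(\Lambda/\omega)$.

\subsubsection{Entanglement Domain}
\begin{enumerate}
\item One algebraic inequality, Eq.~\eqref{stab}, decides stability. Every stable configuration relaxes to a unique steady state.
\item That state is entangled if and only if $\Lambda<\Lambda_c$. For all couplings and positions, $e^{-2}\Lambda_*<\Lambda_c<e^{5}\Lambda_*$, where $\Lambda_*$ is the elementary function \eqref{star}.
\item At large $L$ the edge of the domain is the algebraic surface given by Eq.~\eqref{shape}. In free space the domain closes at $\gamma_c\simeq\pi\omega/(2\sqrt2L)$.
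\end{enumerate}

\subsubsection{Boundary Effects}
\begin{enumerate}
\item The plate creates entanglement at couplings for which free space has none. It does so below a height $z_c\simeq\pi^2/(8\gamma L^2)$.
\item Close to the plate the width of the domain shrinks as $z^{5/6}$, up to a logarithm, but the entanglement inside it can be arbitrarily strong.
\item The range of entanglement obeys a bound, Eq.~\eqref{range}, that holds for conductors and passive dielectrics of any shape. Below $\gamma_c$, free space attains this bound asymptotically.
\end{enumerate}

Section~\ref{S:model} sets up the dynamics and Sec.~\ref{S:stab} settles its stability. Section~\ref{S:domain} states the exact criterion and the closed formula. Section~\ref{S:dep} works out their consequences and treats general media, and Sec.~\ref{S:sum} summarizes. The longer proofs are in the appendices.

\section{Boundary Effect on the Internal Dynamics}\label{S:model}

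Two identical atoms sit at heights $z_1,z_2>0$ above a plane on which a massless scalar field vanishes. Their horizontal separation is $\rho$. The distances from one atom to the other and to its image are
\begin{equation}
r=\sqrt{\rho^2+(z_1-z_2)^2}>0\,,\qquad \tilde r=\sqrt{\rho^2+(z_1+z_2)^2}\,.
\end{equation}
Each atom has an internal oscillator $\chi_i$ of mass $m$, coupled to the field with strength $q$. We put $\hbar=c=1$ and $\gamma=q^2/(8\pi m)>0$. The frequency $\omega>0$ is the renormalized one in free space. The equations of motion of Ref.~\cite{AFD3} are
\begin{equation}\label{eom}
\ddot\chi_i+2\gamma\dot\chi_i+\omega^2\chi_i+\frac{\gamma}{z_i}\chi_i(t-2z_i)
-2\gamma\Bigl[\frac{\chi_j(t-r)}{r}-\frac{\chi_j(t-\tilde r)}{\tilde r}\Bigr]=\frac qm\,\phi_h(\bm x_i,t)\,,
\end{equation}
where $j\neq i$ and the free field $\phi_h$ is in its vacuum state. Dropping the image terms ($z_i,\tilde r\to\infty$) gives free space, to which all general statements below also apply.

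The Laplace transform of the left side defines the matrix
\begin{equation}
D(s)=s^2+K+\Gamma(s)\,.
\end{equation}
Scalars stand for multiples of the identity, and $X\ge Y$ means that $X-Y$ is positive semidefinite. The static part is
\begin{equation}\label{K}
K=\begin{pmatrix}\omega^2+\gamma/z_1&-g\\-g&\omega^2+\gamma/z_2\end{pmatrix},\qquad
g=2\gamma\Bigl(\frac1r-\frac1{\tilde r}\Bigr)\,.
\end{equation}
So the plate weakens the mutual coupling, and it also stiffens each atom. With $f(x)=(1-e^{-x})/x$, the remaining part is
\begin{equation}\label{Gamma}
\Gamma_{ii}=2\gamma s\,[1-f(2z_is)]\,,\qquad \Gamma_{12}=\Gamma_{21}=2\gamma s\,[f(rs)-f(\tilde rs)]\,.
\end{equation}

The spectral density $J(k)=-\operatorname{Im}D(-ik)$ has the entries
\begin{equation}
J_{ii}=2\gamma\Bigl[k-\frac{\sin2kz_i}{2z_i}\Bigr]\,,\qquad
J_{12}=2\gamma\Bigl[\frac{\sin kr}{r}-\frac{\sin k\tilde r}{\tilde r}\Bigr]\,.
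\end{equation}
It is $4\gamma k$ times the Gram matrix of the functions $e^{ik\bm n_\perp\cdot\bm x_i}\sin(kn_zz_i)$, $i=1,2$, averaged over unit vectors $\bm n$. These two functions are linearly independent. For $\rho\ne0$ their ratio depends on the azimuth, and for $\rho=0$ they are sines of different frequencies. Hence $J(k)>0$ for all $k>0$. In free space this follows from $|\sin kr|<kr$.

The integral $\int_0^\infty dk\,\sin(kR)/[k(s^2+k^2)]=\pi(1-e^{-sR})/(2s^2)$ gives the dispersion relation
\begin{equation}\label{disp}
\Gamma(s)=\frac2\pi\int_0^\infty\frac{dk}{k}\,J(k)\,\frac{s^2}{s^2+k^2}\,,\qquad\operatorname{Re}s>0\,.
\end{equation}
For real $s=\kappa>0$ the matrix $\Gamma(\kappa)$ is therefore positive and increasing, and $\Gamma(\kappa)/\kappa^2$ is decreasing. By Eq.~\eqref{Gamma} its trace is at most $4\gamma\kappa$, so
\begin{equation}\label{Gbound}
0\le\Gamma(\kappa)\le4\gamma\kappa\,.
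\end{equation}

\section{Stability Condition for the Internal Dynamics}\label{S:stab}

A steady state exists only if the homogeneous solutions of Eq.~\eqref{eom} decay. Although the equation contains four delays, the static matrix alone decides this.

\medskip\noindent\textbf{Result 1.} \textit{All homogeneous solutions decay exponentially if and only if $K>0$, that is,}
\begin{equation}\label{stab}
2\gamma\Bigl(\frac1r-\frac1{\tilde r}\Bigr)<\sqrt{\Bigl(\omega^2+\frac\gamma{z_1}\Bigr)\Bigl(\omega^2+\frac\gamma{z_2}\Bigr)}\,.
\end{equation}
\textit{If the opposite strict inequality holds, there is exactly one growing mode, and it does not oscillate.}
\medskip

We use the passivity argument familiar from the quantum Langevin equation \cite{FLO}. Suppose $D(s)v=0$ with $v\neq0$. If $\operatorname{Re}s>0$, Eq.~\eqref{disp} gives
\begin{equation}
0=\operatorname{Im}\,v^\dagger D(s)v=\operatorname{Im}(s^2)\Bigl[|v|^2+\frac2\pi\int_0^\infty dk\,\frac{k\,v^\dagger J(k)v}{|s^2+k^2|^2}\Bigr]\,,
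\end{equation}
so $s$ is real. The case $s=\mp ik$ with $k>0$ is excluded, because then $\operatorname{Im}v^\dagger Dv=\mp v^\dagger J(k)v\ne0$.

On the real half-line the eigenvalues of $D(\kappa)$ rise from those of $K$ to infinity, with slope at least $2\kappa$. Each negative eigenvalue of $K$ thus gives one simple positive root of $\det D$, and a zero eigenvalue gives a root at $s=0$. There is at most one such eigenvalue, since $\operatorname{Tr}K>0$. If $K>0$, all roots have $\operatorname{Re}s<0$, which for a retarded linear delay equation implies exponential decay \cite{Hale}. This proves Result 1.

In free space Eq.~\eqref{stab} is the condition $r>2\gamma/\omega^2$ of Ref.~\cite{LinHu09}. Figure 3(a) of Ref.~\cite{AFD3} shows a stable case with $\omega=1$, $\gamma=\rho=0.05$, $z_1=1.8$ and $z_2=1.8806$. The two sides of Eq.~\eqref{stab} are then $1.02714$ and $1.02718$, so that point is just inside the stable region. For $z_2=1.8$ three growing poles are reported there, whereas Result 1 allows only one. The two poles of the nearly undamped antisymmetric mode lie very close to the axis, which may explain the difference.

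From now on we assume $K>0$ and denote its eigenvalues by $\Omega_-^2<\Omega_+^2$.

\section{Entanglement Domain}\label{S:domain}

\subsection{Exact criterion}

At late times the atoms are in a Gaussian state, independent of their initial state, with $\langle\{\chi_i,p_j\}\rangle=0$. We write
\begin{equation}
\langle p_ip_j\rangle=\frac m2A_{ij}\,,\qquad\langle\chi_i\chi_j\rangle=\frac1{2m}(B^{-1})_{ij}\,.
\end{equation}
Appendix~\ref{A:cov} shows that
\begin{equation}\label{AB}
A=\frac2\pi\int^\Lambda\!d\kappa\,\bigl[1-\kappa^2D^{-1}(\kappa)\bigr]\,,\qquad
B^{-1}=\frac2\pi\int_0^\infty\!d\kappa\,D^{-1}(\kappa)\,.
\end{equation}
These are matrix versions of the standard formulas for a damped oscillator \cite{GSI}.

The momentum variance diverges logarithmically. As usual for point atoms \cite{LinHu09}, we keep $\ln\Lambda$ and drop the terms that vanish as $\Lambda\to\infty$. Precisely, for $F=F_0/\kappa+O(\kappa^{-2})$ we define
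\begin{equation}
\int^\Lambda\!d\kappa\,F=\lim_{Y\to\infty}\Bigl[\int_0^Y\!d\kappa\,F-F_0\ln\frac Y\Lambda\Bigr]\,.
\end{equation}
This presupposes that $\Lambda$ exceeds the other frequencies of the problem. With $d=\min(z_1,z_2)$, we call a cutoff admissible if
\begin{equation}\label{mu}
\Lambda>e^5\mu\,,\qquad\mu=\max\Bigl(\omega,\;2\gamma,\;\frac2r+\frac1d\Bigr)\,.
\end{equation}
The uncertainty relation reads $A\ge B$, and Appendix~\ref{A:range} proves it for every admissible cutoff. All statements about entanglement refer to such cutoffs.

A two-mode Gaussian state is separable if and only if its covariance matrix still obeys the uncertainty relation after $p_2\to-p_2$ \cite{Simon}. With $T=\operatorname{diag}(1,-1)$, this condition is $A\ge TBT$. The cutoff enters only through the term $(4\gamma/\pi)\ln\Lambda$ in $A$, which is a multiple of the identity. Hence the equation
\begin{equation}\label{Lc}
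\ln\frac{\Lambda_c}{\Lambda}=\frac{\pi}{4\gamma}\,\eig(TBT-A)\,,
\end{equation}
where $\eig$ is the largest eigenvalue, defines a frequency $\Lambda_c$ that does not depend on $\Lambda$.

\medskip\noindent\textbf{Result 2.} \textit{The atoms are entangled at late times if and only if $\Lambda<\Lambda_c$. For $z_1=z_2$, and in free space, $\Lambda_c$ decreases strictly with the separation. In these cases the entangled separations, if any, form a single interval that begins at the edge of instability.}
\medskip

Only the monotonicity remains to be shown. At equal heights $z$, all the matrices $D$, $A$, $B$ are diagonal in the symmetric (s) and antisymmetric (a) modes, which $T$ exchanges. We have
\begin{equation}
D_{\rm s,a}(\kappa)=D_{11}(\kappa)\mp2\gamma\bigl[\psi(\rho^2)-\psi(\rho^2+4z^2)\bigr]\,,\qquad\psi(t)=\frac{e^{-\kappa\sqrt t}}{\sqrt t}\,.
\end{equation}
Since $\psi$ is decreasing and strictly convex, the bracket is positive and strictly decreasing in $\rho$. Both $A$ and $B$ increase with $D$. Therefore $\eig(TBT-A)=B_{\rm a}-A_{\rm s}$, and this decreases strictly with $\rho$.

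In the same basis, the smaller symplectic eigenvalue $\lambda_-$ of the partially transposed covariance matrix, which is the measure used in Ref.~\cite{AFD3}, satisfies
\begin{equation}\label{lam}
4\lambda_-^2=A_{\rm s}/B_{\rm a}\qquad(z_1=z_2)\,.
\end{equation}

\subsection{Closed formula at all couplings}

The integrals \eqref{AB} contain all multiple exchanges among the atoms and their images. Their effect on $\Lambda_c$ is nevertheless captured by a few elementary quantities:
\begin{equation}\label{defs}
Q=\frac{\pi}{\Omega_-+\Omega_+}\Bigl(\frac1r-\frac1{\tilde r}\Bigr),\quad
w=\max(\Omega_-,2\gamma),\quad w_i=w+\frac1{2z_i},\quad
\eta=\ln\frac{w+1/r}{w+1/\tilde r}\,.
\end{equation}

\medskip\noindent\textbf{Result 3.} \textit{Let}
\begin{equation}\label{star}
\Lambda_*=\sqrt{w_1w_2}\;\exp\sqrt{(Q-\eta)^2+\frac14\ln^2\frac{w_1}{w_2}}\;.
\end{equation}
\textit{For every $\omega>0$, every $\gamma>0$ and every stable placement of the atoms,}
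\begin{equation}\label{main}
-2<\ln\frac{\Lambda_c}{\Lambda_*}<5\,.
\end{equation}
\medskip

The proof is in Appendix~\ref{A:closed}. Its key step is that the mode of frequency $\Omega_+$ is damped only weakly whenever the two frequencies are far apart. For that reason the single scale $w$ suffices in all the logarithms. The bound is uniform up to the edge of instability and into the overdamped regime, while $\ln(\Lambda_*/\omega)$ is unbounded.

For $\Lambda>w_1,w_2$ the condition $\Lambda<\Lambda_*$ reads
\begin{equation}
(Q-\eta)^2>\ln\frac\Lambda{w_1}\,\ln\frac\Lambda{w_2}\,.
\end{equation}
This compares an exchange term with two local noise terms, as in perturbation theory \cite{Reznik}, but it applies at any coupling. Atom $i$ is decohered by the field modes between $w_i$ and $\Lambda$, and $\eta$ measures the noise common to both atoms. The true domain lies between two domains of this form, whose cutoffs differ from $\Lambda$ by fixed factors.

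\subsection{Shape at large cutoff}

The number $\ln(\Lambda_*/\omega)$ is the largest eigenvalue of the matrix with diagonal entries $\ln(w_i/\omega)$ and off-diagonal entry $Q-\eta$. Result 3 therefore implies
\begin{equation}\label{QL}
\Bigl|\ln\frac{\Lambda_c}{\omega}-Q\Bigr|<5+\eta+\max_i\Bigl|\ln\frac{w_i}{\omega}\Bigr|\,.
\end{equation}
Fix any $n$ and let $L\to\infty$ with $L^{-n}\le\gamma/\omega\le L^n$ and $\omega r,\,\omega z_i\ge L^{-n}$. Since $2\gamma\le w\le2\gamma+\sqrt{K_{11}}$ and $\eta\le\ln[1+1/(2\gamma r)]$, the right side of Eq.~\eqref{QL} is $O(\ln L)$. The domain then lies between two regions of the form $Q>\ell$, both with $\ell=L+O(\ln L)$.

These regions can be found exactly. Put $\nu=2\gamma\ell/\pi$. A stable configuration has $Q>\ell$ if and only if $\nu^2(1/K_{11}+1/K_{22})<1$ and
\begin{equation}\label{shape}
\frac1r-\frac1{\tilde r}>\frac\ell\pi\Biggl[\sqrt{\omega^2+\frac\gamma{z_1}-\nu^2}+\sqrt{\omega^2+\frac\gamma{z_2}-\nu^2}\,\Biggr]\,.
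\end{equation}
To see this, let $S=K^{1/2}$ have off-diagonal entry $-\sigma$. The equation $S^2=K$ gives $S_{ii}=\sqrt{K_{ii}-\sigma^2}$ and $g=\sigma(S_{11}+S_{22})$, so
\begin{equation}\label{sigma}
\sigma=\frac{g}{\Omega_-+\Omega_+}=\frac{2\gamma}{\pi}\,Q\,.
\end{equation}
Now $(\Omega_-+\Omega_+)^2=K_{11}+K_{22}+2\sqrt{K_{11}K_{22}-g^2}$. At fixed heights, $\sigma$ thus increases from $0$ to $(1/K_{11}+1/K_{22})^{-1/2}$ as $g$ runs over the stable range. If $\nu$ is in this interval, $\sigma=\nu$ occurs at $g=\nu\sum_i\sqrt{K_{ii}-\nu^2}$, which gives Eq.~\eqref{shape}.

\section{Dependence of Entanglement on Coupling, Position and Medium}\label{S:dep}

\subsection{Coupling dependence in free space}

By Result 2 the domain in free space is either empty or a shell $2\gamma/\omega^2<r<r_{\rm ent}$. Let $L\to\infty$ with $2\gamma L/(\pi\omega)$ fixed and below $1/\sqrt2$. Equation~\eqref{shape} gives
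\begin{equation}\label{rfree}
r_{\rm ent}\simeq\frac{\pi}{2L\sqrt{\omega^2-(2\gamma L/\pi)^2}}\,,
\end{equation}
where $\simeq$ means that the ratio tends to one. For small $\gamma L/\omega$ this has the scaling found in Ref.~\cite{LinHu09}. As the coupling grows, the radius increases by a factor of at most $\sqrt2$ before the unstable core fills the domain.

The shell is nonempty exactly when $\Lambda$ is below the limit of $\Lambda_c$ at its inner edge. There $\Omega_-=0$, $\Omega_+=\sqrt2\,\omega$ and $w=2\gamma$, so
\begin{equation}\label{edge}
\Lambda_*=\frac{2\gamma}{1+\omega^2/4\gamma^2}\,\exp\frac{\pi\omega}{2\sqrt2\,\gamma}\,.
\end{equation}
By Result 3, the domain closes at
\begin{equation}\label{gc}
\gamma_c=\frac{\pi\omega}{2\sqrt2\,[L+3\ln L+O(1)]}\,.
\end{equation}
Here and in Eq.~\eqref{zc}, the meaning is that entanglement exists below this value for one choice of the $O(1)$ constant and is absent above it for another.

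For the strong coupling $\gamma=\omega/2$ of Ref.~\cite{AFD3}, Eq.~\eqref{edge} gives $\Lambda_*<4.7\,\omega$. So no stable pair in free space is entangled at that coupling if $\Lambda\ge700\,\omega$.

\subsection{A boundary layer at strong coupling}

The plate changes this conclusion. Put both atoms at height $z$ and let $\Omega^2=\omega^2+\gamma/z$. At the edge of instability $g=\Omega^2$, so $w=2\gamma$ and $Q=\pi\Omega/(2\sqrt2\,\gamma)$.

Keep $\gamma/\omega$ fixed. If $z$ is bounded away from zero, $\Lambda_*$ is bounded and there is no entanglement at large $L$. As $z\to0$, the ratio $\rho/z$ at the edge tends to a constant, so $\eta=O(1)$ and
\begin{equation}
\ln(\Lambda_cz)=\frac{\pi}{\sqrt{8\gamma z}}+O(1)\,.
\end{equation}
By Result 2, entangled pairs at a common height exist below, and only below,
\begin{equation}\label{zc}
z_c=\frac{\pi^2}{8\gamma\,[L-2\ln L+O(1)]^2}\,.
\end{equation}
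This layer is much thicker than $1/\Lambda$, so it lies well within the range of the model. Its origin is the stiffening in Eq.~\eqref{K}. Stiffer atoms can sustain a mode splitting of order $\sqrt{\gamma/z}$ without becoming unstable, while the noise is only of order $\gamma\ln(\Lambda z)$.

A direct estimate shows the effect at finite cutoff. With $a=\kappa^2+\Omega_-^2$ and $\Gamma_{\rm s}=\Gamma_{11}+\Gamma_{12}$,
\begin{equation}
A_{\rm s}-\Omega_-=\frac2\pi\int^\Lambda\!d\kappa\,\frac{\kappa^2\Gamma_{\rm s}}{a(a+\Gamma_{\rm s})}
\le\frac2\pi\int^\Lambda\!d\kappa\,\frac{\Gamma_{\rm s}}{\kappa^2}
=\frac{4\gamma}{\pi}\Bigl[\ln\frac{2\Lambda z\tilde r}{\rho}+\cE-1\Bigr]\,,
\end{equation}
where $\cE=0.577\ldots$ is Euler's constant. The last integral is the case $w\to0$ of Eq.~\eqref{logs}. Since $\Gamma\ge0$ gives $B_{\rm a}\ge\Omega_+$, Eq.~\eqref{lam} yields
\begin{equation}\label{suff}
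4\lambda_-^2\le\frac1{\Omega_+}\Bigl\{\Omega_-+\frac{4\gamma}{\pi}\Bigl[\ln\frac{2\Lambda z\tilde r}{\rho}+\cE-1\Bigr]\Bigr\}\,.
\end{equation}

Take $\rho=16z/15$. Then $\tilde r=34z/15$ and $g=135\gamma/(136z)$, so the pair is stable at every coupling. The square bracket in Eq.~\eqref{suff} is less than $\ln(3\Lambda z)$. For $\gamma=\omega/2$ and $z=0.01/\omega$ we have $\Omega_-<1.17\,\omega$ and $\Omega_+>10\,\omega$, and every $\Lambda\ge10^5\omega$ is admissible. Equation~\eqref{suff} gives $4\lambda_-^2<0.63$ at $\Lambda=10^5\omega$, and $4\lambda_-^2<1$ up to $\Lambda=10^7\omega$. These atoms are entangled, although with the same parameters and no plate no stable pair is.

The strong-coupling maps of Ref.~\cite{AFD3} place atom 1 at $z_1\ge0.2/\omega$. The absence of entanglement seen there does not extend to smaller heights. Indeed, near the edge of instability Eq.~\eqref{suff} gives $\lambda_-^2=O(\sqrt{\gamma z}\,\ln\Lambda z)$. The negativity therefore grows without bound as $z\to0$ at a fixed large value of $\Lambda z$.

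\subsection{Boundary distortions of the domain}

The plate lowers the left side of Eq.~\eqref{shape} and raises its right side. For $\nu<\omega/\sqrt2$ the region \eqref{shape} therefore lies strictly inside the corresponding free-space ball. This is the compression seen in Ref.~\cite{AFD3}.

Result 3 also gives the width close to the plate. Let $z_1=z_2=z$, with $\Lambda z\to\infty$ and $\Omega z\ln(\Lambda z)\to0$. Then $wz\to0$, because $\gamma z\le\Omega^2z^2$. For $\rho\gg z$ we have $\Omega_\pm\simeq\Omega$, $\eta\to0$ and $Q\simeq\pi z^2/(\Omega\rho^3)$. The threshold is $Q=\ln(\Lambda z)+O(1)$, and it is unique by Result 2. Thus
\begin{equation}
\rho_{\rm ent}\simeq\Biggl[\frac{\pi z^2}{\sqrt{\omega^2+\gamma/z}\;\ln(\Lambda z)}\Biggr]^{1/3}\,,
\end{equation}
which is indeed much larger than $z$. Apart from the logarithm, the width scales as $z^{2/3}$ for $z\gg\gamma/\omega^2$ and as $z^{5/6}$ for $z\ll\gamma/\omega^2$.

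\subsection{Arbitrary conductors and dielectrics}

We now ask whether a cavity, a waveguide or a real material could carry the entanglement farther. Replace the plate by any arrangement of perfect conductors and passive dielectrics. A dielectric enters the scalar wave equation through a permittivity, which may be inhomogeneous, dispersive and lossy. Assume only that no body comes within a distance $d$ of either atom and that the static matrix $K=D(0)$ is positive.

We consider the zero-temperature equilibrium state. It is given by Eq.~\eqref{AB} with the response matrix $D$ of the new surroundings, and it is the late-time state whenever the atoms relax.

\medskip\noindent\textbf{Result 4.} \textit{Let $\mu$ be as in Eq.~\eqref{mu}, $\ell=\ln(\Lambda/\mu)-5>0$ and $\nu=2\gamma\ell/\pi$. In any such surroundings and at any coupling, the atoms can be entangled only if}
\begin{equation}\label{range}
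r<\frac{\pi}{2\ell\sqrt{\max(\omega^2-\nu^2,\;\nu^2)}}\le\frac{\pi}{\sqrt2\,\omega\ell}\,.
\end{equation}
\medskip

The proof is in Appendix~\ref{A:range}. The bound also holds at nonzero temperature, since heating increases $A$ and decreases $B$.

If $\gamma/\omega$, $1/(\omega r)$ and $1/(\omega d)$ are at most powers of $L$, then $\ell\simeq L$. Below the critical coupling the first bound in Eq.~\eqref{range} then agrees with Eq.~\eqref{rfree}. So at leading order no such surroundings give a longer range than free space. Letting $2\gamma L/(\pi\omega)$ approach $1/\sqrt2$ shows that the constant $\pi/\sqrt2$ cannot be lowered.

At fixed $\gamma/\omega$ the bound is asymptotically $\pi^2/(4\gamma L^2)$, or $2z_c$. By Eq.~\eqref{stab}, stable pairs at a small common height $z$ have $\rho>z$. A flat plate therefore attains at least half of the bound asymptotically, and the scaling $1/(\gamma L^2)$ is optimal.

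\section{Summary}\label{S:sum}

We have determined the late-time entanglement domain of two harmonic atoms near a conducting plane at all couplings. Stability is decided by Eq.~\eqref{stab}, and entanglement by the critical cutoff \eqref{Lc}, which the elementary formula \eqref{star} gives up to absolute constant factors. The plate compresses the domain at weak coupling. At strong coupling it supports entanglement that free space cannot. For arbitrary passive surroundings the range is limited by Eq.~\eqref{range}.

These results have limits. The constants in Eq.~\eqref{main} are not optimized, and the asymptotic formulas converge only logarithmically in the cutoff. Precise values at a moderate cutoff should be taken from Eq.~\eqref{Lc}. Exact monotonicity in the separation is proved only for equal heights and in free space. Distances of order $1/\Lambda$ lie outside the point model. Finally, Result 4 uses the maximum principle for a scalar field, and we make no claim for electromagnetic dipole coupling.

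\appendix

\section{The late-time covariance matrix}\label{A:cov}

By Result 1 the contribution of the initial atomic operators dies out. What remains is the stationary linear response to $\phi_h$, which is Gaussian with zero mean. The symmetrized correlation matrix of the right side of Eq.~\eqref{eom} is $(\pi m)^{-1}\int_0^\infty dk\,J(k)\cos k(t-t')$. At $s=-ik$ we have $D^{-1}J(D^{-1})^\dagger=\operatorname{Im}D^{-1}$, which is real and symmetric. Hence $\langle\{\chi_i,p_j\}\rangle=0$ and, as in Refs.~\cite{AFD2,AFD3},
\begin{equation}
B^{-1}=\frac2\pi\int_0^\infty\!dk\,\operatorname{Im}D^{-1}(-ik)\,,\qquad
A=\frac2\pi\int_0^\Lambda\!dk\,k^2\operatorname{Im}D^{-1}(-ik)\,.
\end{equation}
At inverse temperature $\beta$ both positive integrands acquire the factor $\coth(\beta k/2)\ge1$.

The functions $F=D^{-1}$ and $F=1-s^2D^{-1}$ are analytic for $\operatorname{Re}s\ge0$. Cauchy's theorem on the quarter disc with corners $0$, $\Lambda$ and $-i\Lambda$ gives
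\begin{equation}
\int_0^\Lambda\!dk\,\operatorname{Im}F(-ik)=\int_0^\Lambda\!d\kappa\,F(\kappa)+\operatorname{Re}\int_{\rm arc}\!ds\,F(s)\,.
\end{equation}
On the arc the first function is $O(s^{-2})$ and the second is $2\gamma/s+O(s^{-2})$. Since $\int_{\rm arc}ds/s$ is imaginary, the last term is $O(1/\Lambda)$ in both cases. This gives Eq.~\eqref{AB}.

\section{Derivation of the closed formula}\label{A:closed}

For $\Gamma=0$ one would have $A=B=S=K^{1/2}$, as for undamped coupled oscillators \cite{Audenaert}. We find $A-S$ and $B-S$ up to errors bounded by absolute multiples of $\gamma$. Write
\begin{equation}
K=\Omega_-^2+\Delta\,uu^{\mathsf T}\,,\qquad S=\Omega_-+(\Omega_+-\Omega_-)\,uu^{\mathsf T}\,,\qquad\Delta=\Omega_+^2-\Omega_-^2\,,
\end{equation}
where $u$ is the unit eigenvector of the stiffer mode.

\subsection{Position correlations}

By Eq.~\eqref{Gbound}, $\kappa^2+K\le D\le\kappa^2+4\gamma\kappa+K$. The first inequality gives $B\ge S$. For the second, the Cauchy-Schwarz inequality gives, for any $\Omega>0$,
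\begin{equation}
\frac2\pi\int_0^\infty\!\frac{d\kappa}{\kappa^2+4\gamma\kappa+\Omega^2}\ge
\frac{\Bigl[\frac2\pi\int_0^\infty\frac{d\kappa}{\kappa^2+\Omega^2}\Bigr]^2}{\frac2\pi\int_0^\infty d\kappa\,\frac{\kappa^2+4\gamma\kappa+\Omega^2}{(\kappa^2+\Omega^2)^2}}=\frac1{\Omega+4\gamma/\pi}\,.
\end{equation}
Applying this in the eigenbasis of $K$, we obtain
\begin{equation}\label{Bbound}
0\le\frac{\pi}{4\gamma}(B-S)\le1\,.
\end{equation}

\subsection{Damping of the stiffer mode}

We claim that
\begin{equation}\label{dark}
u^{\mathsf T}\Gamma(\kappa)u\le\frac{4\gamma^2\kappa^2}{\Delta}\,.
\end{equation}
In free space $u^{\mathsf T}\Gamma u=2\gamma\kappa[1-f(r\kappa)]\le\gamma\kappa^2r$ and $\Delta=4\gamma/r$, so the claim holds. With the plate, $\Gamma/\kappa^2$ is bounded by its limit at $\kappa=0$:
\begin{equation}
\Gamma\le\gamma\kappa^2M\,,\qquad M=\begin{pmatrix}2z_1&\tilde r-r\\\tilde r-r&2z_2\end{pmatrix}.
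\end{equation}
Label the atoms so that $z_1\ge z_2$. Then $u=(-\sin\theta,\cos\theta)^{\mathsf T}$ with $0<\theta\le\pi/4$, and
\begin{equation}
\Delta\cos2\theta=\gamma\Bigl(\frac1{z_2}-\frac1{z_1}\Bigr)\,,\qquad\Delta\sin2\theta=4\gamma\Bigl(\frac1r-\frac1{\tilde r}\Bigr)\,.
\end{equation}
Using $\tilde r\ge z_1+z_2$ and $1-\sin2\theta\le\cos2\theta$, we find
\begin{equation}
u^{\mathsf T}Mu=z_1+z_2-(z_1-z_2)\cos2\theta-(\tilde r-r)\sin2\theta\le2z_2\cos2\theta+r\sin2\theta\,.
\end{equation}
Let $\tau=(z_1-z_2)/(z_1+z_2)$. Then $1-z_2/z_1\le2\tau$ and $r/\tilde r\ge\tau$. Therefore
\begin{equation}
\Delta\,u^{\mathsf T}Mu\le2\gamma\Bigl(1-\frac{z_2}{z_1}\Bigr)+4\gamma\Bigl(1-\frac r{\tilde r}\Bigr)\le4\gamma\,,
\end{equation}
which proves Eq.~\eqref{dark}.

\subsection{Reduction to a single frequency}

Let $a=\kappa^2+\Omega_-^2$ and $D_0=a+\Gamma$, and define $A_0$ by Eq.~\eqref{AB} with $D_0$ in place of $D$. Put $\xi=aD_0^{-1}u$ and $c=u^{\mathsf T}\xi$. Since $D=D_0+\Delta uu^{\mathsf T}$, the formula for the inverse of a rank-one perturbation gives
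\begin{equation}\label{rank1}
A-A_0=\frac2\pi\int_0^\infty\!d\kappa\,\frac{\kappa^2\Delta}{a(a+\Delta)}\,Z\,,\qquad Z=\frac{a+\Delta}{a+c\Delta}\,\xi\xi^{\mathsf T}\,.
\end{equation}
From $0<aD_0^{-1}\le1$ we have $|\xi|^2\le c\le1$. The prefactor in $Z$ lies between $1$ and $1/c$, so
\begin{equation}
\xi\xi^{\mathsf T}\le Z\le\xi\xi^{\mathsf T}/|\xi|^2\,.
\end{equation}
The inequality $(a+x)^2\ge4ax$ and Eq.~\eqref{dark} give
\begin{equation}
|u-\xi|^2=u^{\mathsf T}\Gamma^2(a+\Gamma)^{-2}u\le\frac{u^{\mathsf T}\Gamma u}{4a}\le\frac{\gamma^2}{\Delta}\,.
\end{equation}

The norm of $\xi\xi^{\mathsf T}-uu^{\mathsf T}$ is at most $|\xi+u|\,|\xi-u|\le2|\xi-u|$. The norm of $\xi\xi^{\mathsf T}/|\xi|^2-uu^{\mathsf T}$ is the sine of the angle between $\xi$ and $u$, which is at most $|\xi-u|$. Hence
\begin{equation}
-\frac{2\gamma}{\sqrt\Delta}\le Z-uu^{\mathsf T}\le\frac{\gamma}{\sqrt\Delta}\,.
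\end{equation}
The scalar weight in Eq.~\eqref{rank1}, including the factor $2/\pi$, integrates to $\Omega_+-\Omega_-\le\sqrt\Delta$. Thus
\begin{equation}\label{step1}
-\frac\pi2\le\frac{\pi}{4\gamma}\bigl[(A-S)-(A_0-\Omega_-)\bigr]\le\frac\pi4\,.
\end{equation}

\subsection{The logarithms}

Let $\Theta=\Gamma/(2\gamma\kappa)$, so that $0\le\Theta\le2$. Then
\begin{equation}\label{A0}
\frac{\pi}{4\gamma}(A_0-\Omega_-)=\int^\Lambda\frac{d\kappa}{\kappa}\,\Theta\,W(\Theta)\,,\qquad W(t)=\frac{\kappa^4}{a(a+2\gamma\kappa t)}\,.
\end{equation}
Put $x=\kappa/w$. We compare $W$ with the three functions
\begin{equation}
h=1-(1+x)e^{-x}\,,\qquad h_-=\frac{x^4}{(x^2+1)(x+1)^2}\,,\qquad h_+=\frac{x^4}{(x^2+1)^2}\,.
\end{equation}
Clearly $h_+\ge h_-$. Also $e^x\ge1+x+x^2/2$ gives $h\ge x^2/(x^2+2x+2)\ge h_-$. As $X\to\infty$,
\begin{equation}\label{moments}
\int_0^X\frac{dx}{x}\,\bigl\{h,\;h_-,\;h_+\bigr\}=\ln X+\Bigl\{\cE-1,\;-\frac12-\frac\pi4,\;-\frac12\Bigr\}+o(1)\,.
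\end{equation}

With the weight $h$ the integral is elementary. Since $h/\kappa^2=-\partial_\kappa[(1-e^{-\kappa/w})/\kappa]$, integration by parts gives
\begin{equation}
\int_0^\infty\frac{d\kappa}{\kappa}\,h\,f(R\kappa)=\int_0^\infty\frac{d\kappa}{\kappa}\,(1-e^{-\kappa/w})\,e^{-R\kappa}=\ln\Bigl(1+\frac1{wR}\Bigr)\,.
\end{equation}
By Eq.~\eqref{Gamma}, therefore,
\begin{equation}\label{logs}
\int^\Lambda\frac{d\kappa}{\kappa}\,h\,\Theta=\mathcal L+\cE-1\,,\qquad
\mathcal L=\begin{pmatrix}\ln(\Lambda/w_1)&\eta\\\eta&\ln(\Lambda/w_2)\end{pmatrix}.
\end{equation}

At each $\kappa$ the integrands of Eqs.~\eqref{A0} and \eqref{logs} are functions of the same matrix $\Theta$. It is thus enough to bound $\delta=t[W(t)-h]$ uniformly for $0\le t\le2$.

For the lower bound, $\Omega_-\le w$ and $2\gamma\le w$ imply $W\ge h_-$. Hence $\delta\ge-2(h-h_-)$. By Eq.~\eqref{moments}, the integral of this bound against $dx/x$ is $1-2\cE-\pi/2$.

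For the upper bound there are two cases. If $w=\Omega_-$, then $W\le h_+$ and $\delta\le2(h_+-h_-)$, whose integral is $\pi/2$. If $w=2\gamma$, then
\begin{equation}
tW\le\frac{tx}{x+t}=\min_\alpha\bigl[t\alpha^2+x(1-\alpha)^2\bigr]\le th+x\bigl(1-\sqrt h\bigr)^2\,.
\end{equation}
Moreover $h-(1-e^{-x/2})^2=2e^{-x}(e^{x/2}-1-x/2)\ge0$. So $\delta\le xe^{-x}$, whose integral is $1<\pi/2$. In both cases,
\begin{equation}\label{step2}
-\cE-\frac\pi2\le\frac{\pi}{4\gamma}(A_0-\Omega_-)-\mathcal L\le\cE-1+\frac\pi2\,.
\end{equation}

\subsection{The critical cutoff}

By Eq.~\eqref{sigma}, the matrix $(\pi/4\gamma)(TST-S)$ has zero diagonal and off-diagonal entry $Q$. Combining Eqs.~\eqref{Bbound}, \eqref{step1} and \eqref{step2} gives
\begin{equation}
\frac{\pi}{4\gamma}(TBT-A)=\begin{pmatrix}\ln(w_1/\Lambda)&Q-\eta\\Q-\eta&\ln(w_2/\Lambda)\end{pmatrix}+E\,,\qquad
1-\cE-\frac{3\pi}4\le E\le1+\cE+\pi\,.
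\end{equation}
The largest eigenvalue of the left side is $\ln(\Lambda_c/\Lambda)$, and that of the explicit matrix is $\ln(\Lambda_*/\Lambda)$. Their difference lies between the two bounds on $E$, which are $-1.93\ldots$ and $4.71\ldots$. This proves Result 3.

\section{Derivation of the range bound}\label{A:range}

\subsection{The response matrix in general surroundings}

At imaginary frequency the Green's function solves $[-\nabla^2+\kappa^2\epsilon(i\kappa,\bm x)]\,G=\delta$ and vanishes on the conductors. A passive dielectric has $\epsilon(i\kappa,\bm x)\ge1$. Let $G_0=e^{-\kappa R}/(4\pi R)$ be the free Green's function at distance $R$. After the same frequency renormalization as in free space,
\begin{equation}
D(\kappa)=\kappa^2+\mathcal K(\kappa)\,,\qquad\mathcal K(\kappa)=\omega^2+2\gamma\kappa+U(\kappa)\,,
\end{equation}
with $U_{12}=-8\pi\gamma\,G(\bm x_1,\bm x_2)$ and $U_{ii}=8\pi\gamma\,(G_0-G)(\bm x_i,\bm x_i)$.

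The maximum principle gives $0\le G\le G_0$, so $0\le-U_{12}\le2\gamma/r$. In the ball of radius $d$ around $\bm x_i$, the function $(G_0-G)(\cdot,\bm x_i)$ solves the free homogeneous equation with boundary values in $[0,1/(4\pi d)]$. Hence $0\le U_{ii}\le2\gamma/d$. It follows that
\begin{equation}\label{U}
-\frac{2\gamma}{r}\le U(\kappa)\le\frac{2\gamma}r+\frac{2\gamma}d\,,
\end{equation}
and this interval has length at most $2\gamma\mu$.

Causality and passivity give the Kramers-Kronig representation \cite{FLO}
\begin{equation}\label{KK}
\mathcal K(\kappa)=K+\Gamma(\kappa)\,,\qquad\Gamma(\kappa)=\int dN(k)\,\frac{\kappa^2}{\kappa^2+k^2}\,,
\end{equation}
where $N$ is a positive matrix-valued measure on $k>0$. For the plate this is Eq.~\eqref{disp}. We use no other property of the surroundings.

\subsection{A lower bound on the noise}

We prove that
\begin{equation}\label{noise}
A-B\ge\frac{4\gamma}{\pi}\Bigl[\ln\frac\Lambda\mu-5\Bigr]\,.
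\end{equation}
The idea is to compare the system with one whose response saturates above the frequency $\mu$. Let $\bar\kappa=\kappa\mu/\sqrt{\kappa^2+\mu^2}$ and $\bar D(\kappa)=\kappa^2+\mathcal K(\bar\kappa)$. Define $\bar A$ and $\bar B$ from $\bar D$ by Eq.~\eqref{AB}, where now both integrals converge.

\textit{First, $\bar A\ge\bar B$.} With $\bar k=k\mu/\sqrt{k^2+\mu^2}$,
\begin{equation}
\frac{\bar\kappa^2}{\bar\kappa^2+k^2}=\frac{\mu^2}{\mu^2+k^2}\,\frac{\kappa^2}{\kappa^2+\bar k^2}\,.
\end{equation}
So $\Gamma(\bar\kappa)$ has the form \eqref{KK} with a finite measure $\bar N$ on $(0,\mu)$. Consider the bounded nonnegative operator $V$ on pairs $(\chi,\varphi)$ with quadratic form
\begin{equation}
\chi^{\mathsf T}K\chi+\int[k\varphi(k)-\chi]^{\mathsf T}\,d\bar N(k)\,[k\varphi(k)-\chi]\,.
\end{equation}
Eliminating $\varphi$ shows that the $\chi\chi$ block of $(\kappa^2+V)^{-1}$ is $\bar D^{-1}$. The spectral theorem then gives $\bar D^{-1}=\int dP(k)/(\kappa^2+k^2)$, with $dP\ge0$ and $\int dP=1$. Thus $\bar A=\int k\,dP$ and $\bar B^{-1}=\int dP/k$, and
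\begin{equation}\label{n1}
\bar A-\bar B=\int(k-\bar B)\,\frac{dP(k)}{k}\,(k-\bar B)\ge0\,.
\end{equation}

\textit{Second, $B$ exceeds $\bar B$ by at most a multiple of $\gamma$.} By Eq.~\eqref{U}, $\Gamma(\mu)\le4\gamma\mu$ and
\begin{equation}
\mathcal K(\bar\kappa)\le\mathcal K(\mu)\le k_1\le3\mu^2\,,\qquad k_1=\omega^2+2\gamma\Bigl(\mu+\frac1r+\frac1d\Bigr)\,.
\end{equation}
In particular $\bar B\le\sqrt3\,\mu$. Since $\Gamma/\kappa^2$ decreases,
\begin{equation}
\Gamma(\kappa)\le\Bigl(1+\frac{\kappa^2}{\mu^2}\Bigr)\Gamma(\bar\kappa)\le\Gamma(\bar\kappa)+\frac{4\gamma}{\mu}\kappa^2\,.
\end{equation}
As $\mathcal K$ is increasing, this gives $D(\kappa)\le\bar D(b\kappa)$ with $b=\sqrt{1+4\gamma/\mu}\le1+2\gamma/\mu$. Rescaling the integral for $B^{-1}$, we get
\begin{equation}\label{n2}
B\le b\bar B\le\bar B+2\sqrt3\,\gamma\,.
\end{equation}

\textit{Third, $A$ exceeds $\bar A$ by a logarithm.} The integrand of $A-\bar A=(2/\pi)\int^\Lambda d\kappa\,\kappa^2(\bar D^{-1}-D^{-1})$ is nonnegative, so we may discard $\kappa<2\mu$. We have $\bar D\le\kappa^2+k_1$ and, by Eq.~\eqref{U}, $D\ge\kappa^2+k_1+2\gamma(\kappa-2\mu)$. For $x=\kappa/\mu\ge2$, the bounds $k_1\le3\mu^2$ and $2\gamma\le\mu$ then give
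\begin{equation}
\frac{\mu}{2\gamma}\,\kappa^2(\bar D^{-1}-D^{-1})\ge\frac{x^2(x-2)}{(x^2+3)(x^2+x+1)}
=\frac{x+1}{x^2+x+1}-\frac3{x^2+3}\,.
\end{equation}
Replacing $x+1$ by $x+\frac12$ in the numerator and integrating from $x=2$, we find
\begin{equation}\label{n3}
\frac{\pi}{4\gamma}(A-\bar A)\ge\ln\frac\Lambda\mu-\frac12\ln7-\sqrt3\arctan\frac{\sqrt3}2\ge\ln\frac\Lambda\mu-2.22\,.
\end{equation}
Since $2.22+\sqrt3\,\pi/2<5$, Eqs.~\eqref{n1}, \eqref{n2} and \eqref{n3} prove Eq.~\eqref{noise}. In particular $A\ge B$ for every admissible cutoff.

\subsection{An upper bound on the exchange}

Let $y=|U_{12}(\kappa)|$, $g_0=2\gamma/r$ and $k_0=\max(\omega^2,g_0)$, so that $y\le g_0$. Because $\mathcal K>0$ and $\mathcal K_{ii}\ge\omega^2$, we have $\sqrt{\mathcal K_{11}\mathcal K_{22}}\ge\max(\omega^2,y)$. Also $D_{11}D_{22}\ge(\kappa^2+\sqrt{\mathcal K_{11}\mathcal K_{22}})^2$. Hence
\begin{equation}
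0\le(D^{-1})_{12}\le\frac{y}{[\kappa^2+\max(\omega^2,y)]^2-y^2}\le\frac{g_0}{(\kappa^2+k_0)^2-g_0^2}\,.
\end{equation}
The last step holds because the preceding expression increases with $y$ on both sides of $y=\omega^2$. Inserting this in Eq.~\eqref{AB} gives
\begin{equation}\label{exch}
2|A_{12}|\le\sqrt{k_0+g_0}-\sqrt{k_0-g_0}\,.
\end{equation}

Equation~\eqref{noise} says that $A-B\ge2\nu$. Therefore
\begin{equation}
A-TBT=(A-TAT)+T(A-B)T\ge2\nu-2|A_{12}|\,.
\end{equation}
Entanglement thus requires the right side of Eq.~\eqref{exch} to exceed $2\nu$. That side increases with $g_0$ and equals $2\nu$ at $g_0=2\nu\sqrt{\max(\omega^2-\nu^2,\nu^2)}$. With $g_0=2\gamma/r$, this is the first inequality in Eq.~\eqref{range}. The second follows from $\max(\omega^2-\nu^2,\nu^2)\ge\omega^2/2$. This proves Result 4.

\end{document}
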